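\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,enumerate}

\newcommand{\1}{{\bf 1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Theorem \ref{MT}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title[Ising vectors in $V_L^+$]{A short proof of the classification\\ of Ising vectors in $V_L^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shimakura classified the Ising vectors in the vertex operator algebra $V_L^+$ for every even lattice $L$ without roots.
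We give a short direct proof of his theorem by computing the trace of an Ising vector on the weight one space of $V_L$.
\end{abstract}
\maketitle

\section*{Introduction}
An Ising vector in a vertex operator algebra (VOA) is a weight $2$ element that generates the simple Virasoro VOA $L(1/2,0)$.
Miyamoto attached to each Ising vector $e$ an automorphism $\tau_e$ with $\tau_e^2=1$ (\cite{Mi}), so a list of the Ising vectors of a VOA gives information on its automorphism group.

For an even lattice $L$, let $V_L^+$ be the fixed point subVOA of the lattice VOA $V_L$ under a lift of $-1$.
Sublattices of type $\sqrt2A_1$ (\cite{DMZ}) and $\sqrt2E_8$ (\cite{DLMN,Gr1}) give rise to Ising vectors in $V_L^+$.
The purpose of this article is to give a simple proof of the converse:

\begin{main}
If $L$ is an even lattice without roots, then every Ising vector of $V_L^+$ lies in $V_U^+$ for some sublattice $U\subset L$ isomorphic to $\sqrt2A_1$ or $\sqrt2E_8$.
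\end{main}

Lam, Sakuma and Yamauchi conjectured this statement, and proved it when $L/\sqrt2$ is a root lattice by embedding $V_L^+$ into a code VOA and classifying the Ising vectors of code VOAs (\cite{LSY}).
Lam and Shimakura treated the Leech lattice (\cite{LS}), and Shimakura proved the general case (\cite{Sh}).
The last two proofs are reductions to the theorem of \cite{LSY}, and both use a Griess algebra computation on pairs of Ising vectors (\cite[Lemma 3.7]{LSY}).

\medskip

Our proof uses no result of these three papers, and it involves neither code VOAs nor a second Ising vector.
Besides the definition of $V_L$, it needs only the rationality of $L(1/2,0)$ with its list of irreducible modules, the fact that $\tau_e$ is an automorphism, and two classical properties of the lattice $E_8$.

The main idea is to let $e$ act on the weight one space of $V_L$, instead of on the Griess algebra of $V_L^+$.
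The resulting operator $A$ has eigenvalues in $\{0,1/2,1/16\}$, and its trace is $1/2$ (Lemma \ref{Ltrace}).
So $A$ has rank $1$ or $8$.
The norm $4$ vectors occurring in $e$ generate a lattice $U$ of the same rank, and $e\in V_U^+$ (Lemma \ref{Lspan}).
In rank $1$ we are done.
In rank $8$, the existence of $\tau_e$ forces $2U^*\subset U$ (Lemma \ref{Ldual}), and this characterizes $\sqrt2E_8$ among even lattices of rank $8$ without roots.

Several ingredients have precedents.
The set of norm $4$ vectors occurring in $e$, and the projection of a product to its Heisenberg part, are used in \cite{Sh}.
The idea of regarding $\tau_e$ as an automorphism of the whole lattice VOA appears in \cite{LS}.
Multiplicities of eigenvalues on a Griess algebra are obtained from traces in \cite{Ma}, and the decomposition of a weight one space under an Ising vector is recorded in a general setting in \cite[Section 4]{DO}.
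Lattices with $2U^*\subset U$ are called semiselfdual in \cite[Section 2]{GL}, and the relation with involutions described there underlies Lemma \ref{Ldual}.

\section{Preliminaries}
All VOAs are over $\C$ and all lattices are positive-definite.
The norm of a vector $v$ is $\la v,v\ra$, a root is a vector of norm $2$, and $L^*$ is the dual of a lattice $L$.

\subsection{Lattice VOAs}
We first fix notation and record the products that we need (see \cite[Chapter 8]{FLM}).

Let $L$ be an even lattice of rank $n$ and set $H=\C\otimes_\Z L$.
The lattice VOA is $V_L=M_H(1)\otimes\C\{L\}$, where $M_H(1)$ is the Heisenberg VOA and $\C\{L\}$ has a basis $\{e^\al\mid\al\in L\}$ with $e^\al e^\be=\varepsilon(\al,\be)e^{\al+\be}$.
Here $\varepsilon:L\times L\to\{\pm1\}$ is a bimultiplicative cocycle with $\varepsilon(\al,\al)=(-1)^{\la\al,\al\ra/2}$.
We identify $h\in H$ with $h(-1)\1$.
The operator $h(0)$ acts on $M_H(1)\otimes e^\al$ as the scalar $\la h,\al\ra$.
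The subVOA $V_L^+$ consists of the vectors fixed by the automorphism $\theta$ with $\theta(h)=-h$ and $\theta(e^\al)=e^{-\al}$.
A sublattice $U$ of $L$, with complex span $H_U\subset H$, gives the subVOA $V_U=M_{H_U}(1)\otimes\C\{U\}$ of $V_L$.

Suppose that $L$ has no roots.
Let $L(4)$ be its set of norm $4$ vectors, put $x_\al=e^\al+e^{-\al}$ for $\al\in L(4)$, and let $h_1,\dots,h_n$ be any orthonormal basis of $H$.
The vectors $h_i(-1)h_j(-1)\1$ with $i\le j$, together with one $x_\al$ for each pair $\{\pm\al\}\subset L(4)$, form a basis of $(V_L^+)_2$.
This space has the commutative product $a\cdot b=a_{(1)}b$ and the symmetric bilinear form given by $(a,b)\1=a_{(3)}b$.
The following formulas are read off from the vertex operators (cf.\ \cite[Section 8.9]{FLM}):
\begin{equation}\label{Eprod}
\begin{aligned}
h_i(-1)^2\1\cdot h_j(-1)^2\1&=4\delta_{ij}\,h_i(-1)^2\1,\\
h_i(-1)^2\1\cdot x_\al&=\la h_i,\al\ra^2x_\al,\\
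x_\al\cdot x_\be&=
\begin{cases}
\al(-1)^2\1&\text{if }\be=\pm\al,\\
\varepsilon(\al,\be)x_{\al\pm\be}&\text{if }\la\al,\be\ra=\mp2,\\
0&\text{otherwise.}
\end{cases}
\end{aligned}
\end{equation}
The basis above is orthogonal, and
\begin{equation}\label{Eform}
(h_i(-1)^2\1,h_i(-1)^2\1)=(x_\al,x_\al)=2.
\end{equation}
Finally, for $h\in H$ and $m\ge0$,
\begin{equation}\label{Eact}
\begin{aligned}
(h_i(-1)h_j(-1)\1)_{(m)}h&=\la h_j,h\ra h_i(m-2)\1+\la h_i,h\ra h_j(m-2)\1,\\
(e^\al)_{(m)}h&=-\delta_{m,0}\la\al,h\ra e^\al.
\end{aligned}
\end{equation}

\subsection{Ising vectors and Miyamoto involutions}
Next we recall the standard facts about $L(1/2,0)$.

\begin{definition}
An \textsl{Ising vector} of a VOA $V$ is an element $e\in V_2$ that is the conformal vector of a vertex subalgebra isomorphic to $L(1/2,0)$.
\end{definition}

In particular, $e_{(1)}e=2e$ and $e_{(3)}e=\frac14\1$.

\begin{proposition}\label{PIsing}
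Let $e$ be an Ising vector of a VOA $V$.
\begin{enumerate}[{\rm (1)}]
\item {\rm (\cite{DMZ,Wa})} Under the subalgebra generated by $e$, every $V$-module is a direct sum of irreducible modules $L(1/2,k)$ with $k\in\{0,1/2,1/16\}$.
\item {\rm (\cite{Mi})} The linear map $\tau_e:V\to V$ which is $-1$ on the summands with $k=1/16$ and $1$ on the other summands is an automorphism of $V$.
\end{enumerate}
\end{proposition}

We call a vector $u$ in a $V$-module \textsl{$e$-primary} if $e_{(m)}u=0$ for all $m\ge2$.

\begin{lemma}\label{Lprim}
On the space of $e$-primary vectors of a $V$-module, $e_{(1)}$ is diagonalizable with eigenvalues in $\{0,1/2,1/16\}$.
An $e$-primary eigenvector $u$ with eigenvalue $k$ lies in a sum of copies of $L(1/2,k)$, and $e_{(0)}u=0$ if $k=0$.
\end{lemma}
\begin{proof}
The $e$-primary vectors of the irreducible module $L(1/2,k)$ are the multiples of its highest weight vector.
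This vector has eigenvalue $k$, and for $k=0$ it is the vacuum, which is killed by $e_{(0)}$.
Now apply Proposition \ref{PIsing} (1).
\end{proof}

\subsection{The lattice $\sqrt2E_8$}
We use two classical facts.
An integral unimodular lattice of rank $8$ is isomorphic to $\Z^8$ or $E_8$ (\cite[Chapter 16]{CS}; see \cite{Gr2} for a short proof).
Every point of $\R\otimes_\Z E_8$ is at distance at most $1$ from $E_8$ (\cite[Chapter 4, Section 8.1]{CS}).

\begin{lemma}\label{LE8}
Let $U$ be an even lattice of rank $8$ without roots.
If $2U^*\subset U$, then $U\cong\sqrt2E_8$.
\end{lemma}
\begin{proof}
Set $M=U/\sqrt2$.
The norm of every non-zero vector of $M$ is an integer at least $2$.
We have $M^*=\sqrt2U^*\subset M$, so $M^*$ is integral.
Let $P$ be maximal among the integral lattices with $M^*\subset P\subset M$.
Any $v\in P^*$ lies in $M$ and so has integral norm.
Hence $P+\Z v$ is integral, and $v\in P$ by maximality.
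Thus $P$ is unimodular.
As it has no vector of norm $1$, we get $P\cong E_8$.
For each $v\in M$ there is now $p\in P$ such that $v-p\in M$ has norm at most $1$, which forces $v=p$.
Therefore $M=P$.
\end{proof}

\section{Classification of Ising vectors in $V_L^+$}

Throughout this section, $L$ is an even lattice of rank $n$ without roots and $e\in V_L^+$ is an Ising vector.
Write
\begin{equation}\label{Ee}
e=\frac12\sum_{i,j=1}^na_{ij}h_i(-1)h_j(-1)\1+\sum_{\{\pm\al\}\subset L(4)}d_\al x_\al,
\end{equation}
with complex coefficients $a_{ij}=a_{ji}$ and $d_\al=d_{-\al}$.
Let $A$ be the symmetric endomorphism of $H$ with matrix $(a_{ij})$, and set
\[
U={\rm Span}_\Z\{\al\in L(4)\mid d_\al\neq0\}\subset L.
\]
By (\ref{Eact}), for $h\in H$ we have
\begin{gather}
e_{(1)}h=Ah,\qquad e_{(m)}h=0\quad(m\ge2),\label{Ee1}\\
e_{(0)}h=(Ah)(-2)\1-\sum_{\al\in L(4)}d_\al\la\al,h\ra e^\al.\label{Ee0}
\end{gather}
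So $H$ consists of $e$-primary vectors, and by Lemma \ref{Lprim}, $A$ is diagonalizable with eigenvalues in $\{0,1/2,1/16\}$.
Its eigenspaces are mutually orthogonal, hence non-degenerate.
We may therefore choose the orthonormal basis so that $Ah_i=\lambda_ih_i$, that is, $a_{ij}=\lambda_i\delta_{ij}$.

The next lemma is the source of the two cases in the theorem.

\begin{lemma}\label{Ltrace}
We have $\tr A=1/2$.
Consequently, $A$ has exactly one non-zero eigenvalue, which is either $1/2$ with multiplicity $1$ or $1/16$ with multiplicity $8$.
\end{lemma}
\begin{proof}
By (\ref{Eprod}), the component of the equation $2e=e\cdot e$ in $M_H(1)$ is
\[
\sum_i\lambda_ih_i(-1)^2\1=\sum_i\lambda_i^2h_i(-1)^2\1+\sum_{\{\pm\al\}}d_\al^2\,\al(-1)^2\1.
\]
Identify the symmetric square of $H$ with the space of symmetric endomorphisms of $H$ by $h(-1)^2\1\mapsto\la h,\,\cdot\,\ra h$.
The equation becomes
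\begin{equation}\label{EA}
A=A^2+\sum_{\{\pm\al\}}d_\al^2\,\la\al,\,\cdot\,\ra\al.
\end{equation}
Taking traces and using (\ref{Eform}), we obtain
\begin{equation}\label{Etr}
\tr A=\sum_i\lambda_i^2+4\sum_{\{\pm\al\}}d_\al^2=2(e,e)=\frac12.
\end{equation}
If $a$ and $b$ are the multiplicities of $1/2$ and $1/16$, then $8a+b=8$, so $(a,b)$ is $(1,0)$ or $(0,8)$.
\end{proof}

\begin{lemma}\label{Lspan}
The space $H_U$ is the image of $A$, and $e\in V_U^+$.
\end{lemma}
\begin{proof}
If $Ah=0$, then $e_{(0)}h=0$ by Lemma \ref{Lprim}, and (\ref{Ee0}) shows that $h$ is orthogonal to $U$.
Conversely, if $h$ is orthogonal to $U$, then $(1-A)Ah=0$ by (\ref{EA}), and $Ah=0$ because $1$ is not an eigenvalue of $A$.
Thus $H_U=(\ker A)^\perp$.
This space is spanned by the $h_i$ with $\lambda_i\ne0$, so it is the image of $A$, and every term of (\ref{Ee}) lies in $V_U^+$.
\end{proof}

Since $e\in V_U$, the automorphism $\tau_e$ is defined on every VOA containing $V_U$.
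We apply this to a lattice VOA of rank $9$.

\begin{lemma}\label{Ldual}
If $U$ has rank $8$, then $2U^*\subset U$.
\end{lemma}
\begin{proof}
Let $v\in U^*$.
In a Euclidean space of dimension $9$ containing $U$, choose $w\neq0$ orthogonal to $U$ such that the norm of $\gamma=v+w$ is an even integer.
Then $\Gamma=U+\Z\gamma$ is an even lattice, and $\Gamma\cap H_U=U$.
The cocycle of $U$ extends to $\Gamma$, so $e\in V_U\subset V_\Gamma$, and $\tau_e$ is an automorphism of $V_\Gamma$.

By Lemmas \ref{Ltrace} and \ref{Lspan}, $H_U$ consists of $e$-primary vectors with eigenvalue $1/16$.
The modes of $w$ commute with those of $V_U$, so $e_{(m)}w=0$ for all $m\ge0$.
By Lemma \ref{Lprim}, $\tau_e$ therefore acts on $H_\Gamma=H_U\oplus\C w$ as $-1$ on $H_U$ and as $1$ on $w$.
For all $h\in H_\Gamma$ it follows that
\[
h(0)\,\tau_e(e^\gamma)=\tau_e\bigl((\tau_eh)(0)\,e^\gamma\bigr)=\la h,-v+w\ra\,\tau_e(e^\gamma).
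\]
The weights of $H_\Gamma$ on $V_\Gamma$ are the elements of $\Gamma$, so $-v+w\in\Gamma$.
Hence $2v=\gamma-(-v+w)\in\Gamma\cap H_U=U$.
\end{proof}

The theorem follows at once.

\begin{theorem}\label{MT}
If $L$ is an even lattice without roots, then every Ising vector of $V_L^+$ lies in $V_U^+$ for some sublattice $U\subset L$ isomorphic to $\sqrt2A_1$ or $\sqrt2E_8$.
\end{theorem}
\begin{proof}
Let $e$ and $U$ be as above.
By Lemmas \ref{Ltrace} and \ref{Lspan}, $e\in V_U^+$ and $U$ has rank $1$ or $8$.
In rank $1$ we have $U\cong\sqrt2A_1$, since $U$ is generated by vectors of norm $4$.
In rank $8$ we have $U\cong\sqrt2E_8$ by Lemmas \ref{Ldual} and \ref{LE8}.
\end{proof}

In \cite{Sh}, the theorem is combined with the lists of Ising vectors of $V_{\sqrt2A_1}^+$ and $V_{\sqrt2E_8}^+$ from \cite{LSY} to count the Ising vectors of $V_L^+$.
We finish by deriving this application without those lists.

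Let $E\subset L$ be isomorphic to $\sqrt2E_8$, and let $u_1,\dots,u_8$ be an orthonormal basis of $H_E$.
The elements $e^\al$ with $\al\in E$ commute and satisfy $e^\al e^{-\al}=e^0$.
So, after changing their signs, we may take the cocycle to be trivial on $E$, and $\theta(e^\al)=e^{-\al}$ still holds.
We use such a normalization whenever we work in $V_E$.
The known Ising vectors (\cite{DMZ,DLMN,Gr1}) are
\begin{align*}
\omega^\pm(\al)&=\frac1{16}\al(-1)^2\1\pm\frac14x_\al,\\
\omega(E,\varphi)&=\frac1{32}\sum_{i=1}^8u_i(-1)^2\1+\frac1{32}\sum_{\{\pm\be\}\subset E(4)}\varphi(\be)x_\be,
\end{align*}
where $\al\in L(4)$ and $\varphi\in\Hom(E,\{\pm1\})$.

\begin{corollary}
For an even lattice $L$ without roots, the Ising vectors of $V_L^+$ are exactly the vectors $\omega^\pm(\al)$ and $\omega(E,\varphi)$.
Their number is
\[
|L(4)|+256\times|\{E\subset L\mid E\cong\sqrt2E_8\}|.
\]
\end{corollary}
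\begin{proof}
If $U=\Z\al$, then (\ref{Etr}) reads $1/4+4d_\al^2=1/2$, and so $e=\omega^\pm(\al)$.

Suppose that $U\cong\sqrt2E_8$.
The component of $e$ in $M_H(1)$ is then $\frac1{32}\sum_iu_i(-1)^2\1$.
For $\al\in U(4)$ we have $\al/2\in U^*$, and we consider the $V_U$-module $V_{\al/2+U}$.
Its lowest weight space is spanned by $e^{\al/2}$ and $e^{-\al/2}$.
These vectors are therefore $e$-primary, and
\[
e_{(1)}e^{\pm\al/2}=\frac1{32}e^{\pm\al/2}+d_\al e^{\mp\al/2}.
\]
By Lemma \ref{Lprim}, both numbers $1/32\pm d_\al$ belong to $\{0,1/2,1/16\}$.
Hence $d_\al=s_\al/32$ with $s_\al\in\{\pm1\}$.

For $\gamma\in U(4)$, the coefficient of $x_\gamma$ in $e\cdot e=2e$ gives
\[
\frac14d_\gamma+\sum_{\al+\be=\gamma}d_\al d_\be=2d_\gamma,
\qquad\text{that is,}\qquad
\sum_{\al+\be=\gamma}s_\al s_\be=56s_\gamma,
\]
where the sums run over ordered pairs in $U(4)$.
In the root system $E_8$ there are exactly $56$ such pairs, so $s_\al s_\be=s_\gamma$ for each of them.
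Let $\varphi\in\Hom(U,\{\pm1\})$ agree with $s$ on a base of the root system $U(4)$.
By induction on the height, and since $s_{-\al}=s_\al$, it agrees with $s$ on all of $U(4)$.
Thus $e=\omega(U,\varphi)$.

The listed vectors are distinct, because $e$ determines $U$ and the coefficients $d_\al$.
Each pair $\{\pm\al\}\subset L(4)$ contributes $2$ of them, and each $E$ contributes $2^8$.
\end{proof}

\end{document}
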